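\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathbb S}
\newcommand{\U}{\mathcal U}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short construction of internal water waves\\ with a critical layer attached to the wave profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of A.-V. Matioc. Between two fluids of constant vorticity there travel small periodic waves whose profile is real-analytic, carries two stagnation points of the lower fluid in each period, and bounds a critical layer from above. A single Lyapunov--Schmidt reduction gives the waves, their expansion and their analyticity. The streamlines are found by comparing the stream function with the energy of a pendulum, which requires only the first order term of the profile. We also reprove the accompanying a priori analyticity theorem, by one argument for gravity and capillary-gravity waves.
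\end{abstract}

\noindent{\small 2020 Mathematics Subject Classification: 35Q35, 76B45, 76B55.}

\section{Introduction}

We study periodic waves on the interface between two immiscible fluids which fill a channel with a flat bed and a rigid lid. Each fluid has constant density and constant vorticity, and surface tension may or may not be present. In the frame of the wave, a stagnation point is a zero of the velocity field, and a critical layer is a region filled by closed streamlines.

For a single fluid, the rotational waves of Constantin and Strauss \cite{CS} have no stagnation points. Waves with a critical layer inside the fluid were constructed by Wahl\'en \cite{W} and by Constantin and V\u arv\u aruc\u a \cite{CV}, and waves with several such layers in \cite{EEW}. For two fluids, Matioc \cite{M} found waves whose critical layer reaches the interface, which nevertheless remains real-analytic. Other two-layer flows with stagnation points were obtained later in \cite{CWW,DMSW,MM}. As far as we know, the argument in \cite{M} is the only proof of her result so far.

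That argument computes the first and second variations of the stream functions in flattened coordinates, by solving four inhomogeneous Dirichlet problems. It takes analyticity from the free boundary theory of \cite{KNS} for gravity waves, and from the theory of nonlinear parabolic equations when there is surface tension. The streamlines are then found by comparing the zero sets of three derivatives of the stream function.

In this paper we prove the main result of \cite{M}, that is, the existence of the waves (Theorem \ref{T:main}) together with their streamline pattern (Theorem \ref{T:stream}). We need only the linear Dirichlet problem, Privalov's theorem on conjugate functions, and the implicit function theorem. There are three simplifications.
\begin{itemize}
\item Both fluids are described by one operator acting on harmonic functions. Its first variation gives the whole second order expansion, and no inhomogeneous problem has to be solved explicitly.
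\item We do not impose evenness at the outset. The profile is then an analytic, translation equivariant function of its first Fourier mode, and its analyticity in $x$ follows in one line.
\item Up to a constant factor, the lower stream function is convex on vertical lines. Its level sets are therefore determined by its minimum on each line, and the derivative of this minimum is a small perturbation of a sine.
\end{itemize}

The problem, the choice of parameter and the results are those of \cite{M}, and the tools have their own history. Subtracting the shear flow is customary for constant vorticity, see \cite{CV}. Expanding a Dirichlet--Neumann operator by testing it on explicit harmonic functions is the method of Craig and Sulem \cite{CrS}. The reduction is the classical one for bifurcation from a simple eigenvalue \cite{CR}, here with symmetry, as in \cite{D}. Deducing analyticity from translation invariance is a form of the parameter trick of Angenent \cite{A}; related arguments for water waves appear in \cite{EM} and in \cite{M} itself. The proof that there is one crest per period follows \cite{W,M}, and the stream function is also studied along the curve $\psi_y=0$ in \cite{M}.

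Section \ref{S:2} reduces the problem to an equation for the profile and reproves the a priori regularity theorem of \cite{M}. Section \ref{S:3} constructs the waves, and Section \ref{S:4} describes their streamlines.

\section{The equation for the profile and a regularity result}\label{S:2}

Let $\s=\R/2\pi\Z$, fix $\alpha\in(0,1)$, and put $\U=\{\eta\in C^{2+\alpha}(\s):|\eta|<1\}$. A profile $\eta\in\U$ divides $\s\times(-1,1)$ into the layers
\[
\Omega^b_\eta=\{-1<y<\eta(x)\},\qquad \Omega^t_\eta=\{\eta(x)<y<1\}.
\]
They have densities $\rho,\ov\rho>0$ and vorticities $\omega,\ov\omega\in\R$, where a bar refers to the upper fluid. With gravity $g>0$ and surface tension $\sigma\ge0$, the problem for the stream functions $\psi,\ov\psi$, of class $C^{2+\alpha}$, is
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\Delta\psi=\omega\ \text{ in }\Omega^b_\eta,\qquad \psi=0\ \text{ on }y=\eta,\qquad \psi=m\ \text{ on }y=-1,\\
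&\Delta\ov\psi=\ov\omega\ \text{ in }\Omega^t_\eta,\qquad \ov\psi=0\ \text{ on }y=\eta,\qquad \ov\psi=\ov m\ \text{ on }y=1,\\
&\ov\rho|\nabla\ov\psi|^2-\rho|\nabla\psi|^2-2g(\rho-\ov\rho)\eta+\frac{2\sigma\eta''}{(1+\eta'^2)^{3/2}}=Q\ \text{ on }y=\eta,
\end{aligned}\right.
\end{equation}
with constants $m,\ov m,Q$. In the frame of the wave the lower fluid has velocity $(\psi_y,-\psi_x)$ and, up to a constant, pressure $\rho(\omega\psi-|\nabla\psi|^2/2-gy)$, and likewise for the upper fluid. These fields solve the steady Euler equations, and the last line of \eqref{P} is the balance of pressure at the interface.

For $f\in C^{2+\alpha}(\s)$, let $H(\eta)f$ be the harmonic function in $\Omega^b_\eta$ which equals $f$ on the profile and $0$ on the bed. We set
\[
N(\eta)f=\p_y(H(\eta)f)\big|_{y=\eta},\qquad D=N(0),\qquad
S_n(y)=\frac{\sinh n(1+y)}{\sinh n},\qquad T_n=n\coth n,
\]
with $S_0=1+y$ and $T_0=1$. Since $H(0)e^{inx}=S_n(y)e^{inx}$, the operator $D$ is the Fourier multiplier with symbol $T_n$.

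\begin{lemma}\label{L:N}
\begin{itemize}
\item[(a)] The map $N:\U\to\mathcal L(C^{2+\alpha}(\s),C^{1+\alpha}(\s))$ is real-analytic, and $\|H(\eta)f\|_{C^2}\le C\|f\|_{C^{2+\alpha}}$ uniformly for $\eta$ near $0$.
\item[(b)] The operator $D:C^{2+\alpha}(\s)\to C^{1+\alpha}(\s)$ is an isomorphism.
\item[(c)] For trigonometric polynomials $f$ we have $\p N(0)[\xi]f=-\xi f''-D(\xi Df)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $(x,y)\mapsto(x,y+(1+y)\eta(x))$ takes $\Omega_0^b$ onto $\Omega^b_\eta$ and pulls the Laplacian back to
\[
\Big(\p_x-\frac{(1+y)\eta'}{1+\eta}\p_y\Big)^2+\frac{1}{(1+\eta)^2}\p_y^2 .
\]
This operator is elliptic, has no term of order zero, and its coefficients in $C^\alpha$ depend analytically on $\eta$. By Schauder theory \cite[Theorem 6.14]{GT}, its Dirichlet problem defines an isomorphism from $C^{2+\alpha}(\ov{\Omega^b_0})$ onto the space of data. Inversion of isomorphisms is analytic, so the linear map taking $f$ to the pull-back $w$ of $H(\eta)f$ depends analytically on $\eta$. Both claims follow, as $N(\eta)f=w_y(\cdot,0)/(1+\eta)$.

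(b) Conjugation is bounded on periodic H\"older spaces (Privalov's theorem, \cite[Ch.~III, \S13]{Z}), so the multiplier $|n|$ is Fredholm of index zero from $C^{2+\alpha}$ to $C^{1+\alpha}$. The operator $D$ is injective and differs from it by a smoothing operator.

(c) The function $u=H(0)f$ is harmonic on all of $\s\times\R$, and hence $N(t\xi)[u(\cdot,t\xi)]=u_y(\cdot,t\xi)$. Differentiate at $t=0$, and use that $u_y=Df$ and $u_{yy}=-f''$ on $y=0$.
\end{proof}

Write $m=\omega/2-\ell$ and $\ov m=\ov\omega/2+\lambda$. The solutions of the two Dirichlet problems in \eqref{P} are
\begin{equation}\label{psi}
\begin{aligned}
\psi(x,y)&=\ell y+\tfrac12\omega y^2-H(\eta)\big[\ell\eta+\tfrac12\omega\eta^2\big](x,y),\\
\ov\psi(x,y)&=\lambda y+\tfrac12\ov\omega y^2-H(-\eta)\big[\lambda\eta+\tfrac12\ov\omega\eta^2\big](x,-y).
\end{aligned}
\end{equation}
On the profile, $\psi_y$ and $\ov\psi_y$ take the values
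\begin{equation}\label{q}
q=\ell+\omega\eta-N(\eta)\big[\ell\eta+\tfrac12\omega\eta^2\big],\qquad
\ov q=\lambda+\ov\omega\eta+N(-\eta)\big[\lambda\eta+\tfrac12\ov\omega\eta^2\big],
\end{equation}
while $\psi_x=-\eta'q$ and $\ov\psi_x=-\eta'\ov q$. Thus \eqref{P} is equivalent to
\begin{equation}\label{F}
F(\eta):=(1+\eta'^2)(\ov\rho\,\ov q^{\,2}-\rho q^2)-2g(\rho-\ov\rho)\eta+\frac{2\sigma\eta''}{(1+\eta'^2)^{3/2}}=Q.
\end{equation}
By Lemma \ref{L:N}, $F$ is analytic in $(\lambda,\eta)$, with values in $C^{1+\alpha}(\s)$ if $\sigma=0$ and in $C^\alpha(\s)$ if $\sigma>0$. By uniqueness for the Dirichlet problem, $F$ commutes with translations and with the reflection $x\mapsto-x$.

The next result is the a priori regularity theorem of \cite{M}. Sections \ref{S:3} and \ref{S:4} do not use it.

\begin{thm}\label{T:reg}
Let $(\eta,\psi,\ov\psi)$ solve \eqref{P}. If $\sigma=0$, suppose that $|\nabla\psi|^2+|\nabla\ov\psi|^2>0$ on the profile. Then $\eta$ is real-analytic.
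\end{thm}

\begin{proof}
We consider $F$ on $C^{2+\beta}(\s)$ with $0<\beta<\alpha$. In this space $\eta$ is a limit of smooth functions, and $\eta_\tau=\eta(\cdot+\tau)$ is continuous in $\tau$.

Suppose first that $\p F(\eta)$ is Fredholm. Choose a truncation $\Pi$ of Fourier series which is injective on its kernel. Then $(\p F(\eta),\Pi)$ is injective and Fredholm, so it has a bounded left inverse $R$. The map $R\circ(F,\Pi)$ has the identity as its derivative at $\eta$, and therefore has an analytic local inverse $Z$. For small $\tau$ we obtain
\[
\eta_\tau=Z\big(R(Q,\Pi\eta_\tau)\big).
\]
As $\Pi\eta_\tau$ is a trigonometric polynomial in $\tau$, the function $\eta(x+\tau)$ is analytic in $\tau$ for every $x$.

It remains to check the Fredholm property. If $\sigma>0$, then $\p F(\eta)$ is a compact perturbation of the isomorphism $2\sigma(1+\eta'^2)^{-3/2}(\p_x^2-1)$. If $\sigma=0$, it suffices to show that
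\[
\p F(\eta)-2(\rho q^2+\ov\rho\,\ov q^{\,2})D:\ C^{2+\beta}(\s)\to C^{1+\beta}(\s)
\]
is compact, because the coefficient of $D$ is positive. This operator is norm continuous in $\eta$, so we may replace $\eta$ by a smooth profile. The variation of $\psi$ in the direction $\xi$ is then $-H(\eta)[q\xi]$, and that of $q$ is $\psi_{yy}\xi-N(\eta)[q\xi]$. Up to a smooth multiple of $\xi$, the variation of $(1+\eta'^2)q^2$ is therefore $-2q\,G(q\xi)$, where $G=(1+\eta'^2)N(\eta)-\eta'\p_x$ is the Dirichlet--Neumann operator. For a smooth boundary, $G$ is a classical pseudodifferential operator with principal symbol $|n|$ \cite[Ch.~7, \S11]{T}. Hence this variation is $-2q^2D\xi$ up to an operator of order zero. By reflection, the upper layer gives $+2\ov q^{\,2}D\xi$. Operators of order zero are bounded on $C^{2+\beta}$ \cite[Ch.~13, \S8]{T}, and so are compact into $C^{1+\beta}$.
\end{proof}

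\section{Local bifurcation and the main result}\label{S:3}

From now on $\rho>\ov\rho$ and $\ell=0$, so that $m=\omega/2$, and $\lambda$ is the bifurcation parameter. Fix an integer $k\ge1$. Let $X$ consist of the $2\pi/k$-periodic functions of mean zero in $C^{2+\alpha}(\s)$, and let $Y$ be the corresponding subspace of the target space of $F$. As the constant $Q$ is free, we have to solve
\begin{equation}\label{E}
\Psi(\lambda,\eta):=F(\eta)-\frac1{2\pi}\int_0^{2\pi}F(\eta)\,dx=0,\qquad \Psi:\R\times(\U\cap X)\to Y.
\end{equation}
The laminar flows are the solutions $(\lambda,0)$. We write $e=-\cos kx$.

\begin{lemma}\label{L:exp}
The derivative $L_\lambda=\p_\eta\Psi(\lambda,0)$ is the Fourier multiplier with symbol
\[
\mu_n(\lambda)=2\big[\ov\rho\,T_n\lambda^2+\ov\rho\,\ov\omega\lambda-g(\rho-\ov\rho)-\sigma n^2\big].
\]
Moreover, $\Psi(\lambda,se)=s\mu_k(\lambda)e+\frac12s^2A_k(\lambda)\cos2kx+O(s^3)$, where
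\[
A_k(\lambda)=\ov\rho\big[(\ov\omega+\lambda T_k)^2+\lambda(\ov\omega+2\lambda T_k)T_{2k}-3k^2\lambda^2\big]-\rho\omega^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{q}, $q=\omega\eta$ and $\ov q=\lambda+(\ov\omega+\lambda D)\eta$ up to quadratic terms. This gives $L_\lambda$. For $\eta=se$, Lemma \ref{L:N}(c) yields
\[
\ov q=\lambda+s(\ov\omega+\lambda T_k)e+s^2\big[(\tfrac12\ov\omega+\lambda T_k)D(e^2)-\lambda k^2e^2\big]+O(s^3).
\]
The coefficient of $s^2$ in $F(se)$ is therefore
\[
\ov\rho\big[\lambda^2e'^2+(\ov\omega+\lambda T_k)^2e^2+\lambda(\ov\omega+2\lambda T_k)D(e^2)-2\lambda^2k^2e^2\big]-\rho\omega^2e^2 .
\]
Now insert $e^2=\frac12(1+\cos2kx)$ and $e'^2=\frac12k^2(1-\cos2kx)$, and subtract the mean.
\end{proof}

The quadratic $\mu_k$ has two simple roots $\Lambda_k^-<0<\Lambda_k^+$, namely
\[
\Lambda_k^\pm=-\frac{\ov\omega}{2T_k}\pm\sqrt{\frac{\ov\omega^2}{4T_k^2}+\frac{g(\rho-\ov\rho)+\sigma k^2}{\ov\rho\,T_k}} .
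\]
Let $\Lambda$ be either of them. We assume only that
\begin{equation}\label{NR}
\mu_{jk}(\Lambda)\ne0\qquad\text{for all integers }j\ge2 .
\end{equation}
This covers all the cases of \cite{M}. For $\sigma=0$ it holds because $T_n$ increases strictly with $n\geq1$. For $\sigma>0$, the hypothesis in \cite{M} is that $\sigma$ is so large that the sequences $(\Lambda_n^\pm)_{n\ge1}$ are strictly monotone, and this implies \eqref{NR}.

Signs will be determined by the following observation.

\begin{lemma}\label{L:sign}
Let $f$ be smooth and periodic with only simple zeros, and let $f_s=f+O(s)$ in $C^1(I_s)$, where $I_s$ is a compact interval. For small $s$, each zero of $f_s$ lies within $O(s)$ of a zero of $f$. Near each zero of $f$ there is at most one, and $f_s'$ has there the sign of $f'$.
\end{lemma}

\begin{proof}
On small fixed neighbourhoods of the zeros $|f'|$ has a positive lower bound, and outside them $|f|$ has one.
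\end{proof}

\begin{thm}\label{T:main}
Let $\Lambda\in\{\Lambda_k^-,\Lambda_k^+\}$ satisfy \eqref{NR}. There are $\e>0$ and a real-analytic curve $(-\e,\e)\ni s\mapsto(\lambda(s),\eta(s))\in\R\times X$ of solutions of \eqref{E} such that
\begin{equation}\label{asy}
\lambda(s)=\Lambda+O(s^2),\qquad
\eta(s)=-s\cos kx-\frac{A_k(\Lambda)}{2\mu_{2k}(\Lambda)}\,s^2\cos2kx+O(s^3)\quad\text{in }X .
\end{equation}
Each profile $\eta(s)$ is even and real-analytic. For $s\neq0$ it has minimal period $2\pi/k$, and exactly one crest and one trough per period. Every solution in $\R\times X$ near $(\Lambda,0)$ with $\eta\ne0$ is a translate of a solution on the curve, and lies on the curve if $\eta$ is even.
\end{thm}

\begin{proof}
\emph{Reduction.} Let $P$ be the Fourier projection onto $K=\operatorname{span}\{\cos kx,\sin kx\}$, and let $X',Y'$ be its kernels in $X,Y$. The operator $L_\Lambda:X'\to Y'$ is a compact perturbation of an isomorphism, namely of $2\ov\rho\Lambda^2D$ if $\sigma=0$ and of $2\sigma\p_x^2$ if $\sigma>0$. It is injective by \eqref{NR}, hence invertible. By the analytic implicit function theorem \cite[\S4.5]{BT}, for $\lambda$ near $\Lambda$ and for $v\in K$, $w\in X'$ in small balls,
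\[
(1-P)\Psi(\lambda,v+w)=0\iff w=W(\lambda,v),
\]
with $W$ analytic. We have $W(\lambda,0)=0$, and $\p_vW(\lambda,0)=0$ because $L_\lambda K\subset K$. Translations and the reflection preserve the balls, so by uniqueness $W$ commutes with them.

\emph{Analyticity.} In particular, the function $\eta=v+W(\lambda,v)$ satisfies
\[
\eta(x)=v(x)+W\big(\lambda,v(\cdot+x)\big)(0).
\]
The map $x\mapsto v(\cdot+x)\in K$ is real-analytic, and hence so is $\eta$.

\emph{The curve.} Every $v\in K$ is a translate of some $se$, and is itself of this form if it is even. For $v=se$ the function $v+W(\lambda,v)$ is even, so the remaining equation is scalar:
\[
P\Psi\big(\lambda,se+W(\lambda,se)\big)=:s\,B(\lambda,s)\,e=0 .
\]
Here $B$ is analytic and $B(\lambda,0)=\mu_k(\lambda)$. Translation by $\pi/k$ takes $e$ to $-e$, so $B$ is even in $s$. Since $\Lambda$ is a simple root of $\mu_k$, the zeros of $B$ near $(\Lambda,0)$ form the graph of an even analytic function $\lambda(s)$. With $\eta(s)=se+W(\lambda(s),se)$, this proves existence, uniqueness and the first part of \eqref{asy}.

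\emph{The profile.} Write $\eta(s)=se+s^2w_2+O(s^3)$ with $w_2\in X'$. Since $\lambda(s)=\Lambda+O(s^2)$ and $\Psi(\cdot,0)=0$, the terms of order $s^2$ in \eqref{E} read $L_\Lambda w_2+\frac12A_k(\Lambda)\cos2kx=0$. This completes \eqref{asy}. Finally, $\eta'/s=k\sin kx+O(s)$ in $C^1$, and $\eta'$ vanishes at $0$ and $\pi/k$ by symmetry. By Lemma \ref{L:sign}, $\eta'/s>0$ on $(0,\pi/k)$. This gives the claims on the period, the crests and the troughs.
\end{proof}

\begin{remark}
The coefficient in \eqref{asy} is that of \cite{M}, except that the factor $\ov\rho$ was dropped there in the final formula for $A_k$.
\end{remark}

\begin{remark}
Condition \eqref{NR} holds for every $k$ and both roots once $\sigma\ge\sigma_*:=g(\rho-\ov\rho)+\ov\rho\,\ov\omega^2$. Indeed, suppose that $\mu_k(\Lambda)=\mu_n(\Lambda)=0$ with $n>k$, and put $a=\ov\rho\Lambda^2$ and $b=g(\rho-\ov\rho)-\ov\rho\,\ov\omega\Lambda$. Then $a\coth j=\sigma j+b/j$ for $j=k,n$. As $\coth$ decreases, $b>\sigma kn\ge2\sigma$. Hence $a<aT_k=\sigma k^2+b<2b$ and $b\le\sigma_*+a/4<\sigma_*+b/2$, so that $\sigma<b/2<\sigma_*$.
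\end{remark}

\section{Streamlines and the critical layer beneath the crest}\label{S:4}

We now describe the level sets of the stream functions in the period $0\le x\le2\pi/k$. Changing the sign of $s$ translates the wave by $\pi/k$, so we take $s>0$. The crest is then at $x=\pi/k$, and the stream functions are symmetric about this line.

\begin{thm}\label{T:stream}
In the setting of Theorem \ref{T:main}, let $\omega\ne0$ and let $s>0$ be small. There is an interval $J=[\zeta,2\pi/k-\zeta]$, with $\zeta=\pi/(2k)+O(s)$, for which the following holds.
\begin{itemize}
\item[(a)] The closed lower layer contains exactly three stagnation points per period. Two lie on the profile, over the endpoints of $J$. The third lies inside the fluid, beneath the crest.
\item[(b)] The first two are joined by a separatrix $y=\chi(x)$, $x\in J$, which lies strictly beneath the profile between them and satisfies $\chi=-\eta+O(s^2)$. The region between the separatrix and the profile consists of the third stagnation point and of closed streamlines surrounding it.
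\item[(c)] All other streamlines in $\Omega^b_\eta$ are periodic graphs. If $\omega>0$, they are traversed to the left and the closed streamlines clockwise. If $\omega<0$, the directions are reversed.
\item[(d)] The upper fluid has no stagnation point on the profile. If $\Lambda(\Lambda+\ov\omega)>0$, in particular if $\ov\omega\ge0$ and $\Lambda=\Lambda_k^+$, then $\Lambda\ov\psi_y>0$ in the closed upper layer. The streamlines in $\Omega^t_\eta$ are then periodic graphs which rise strictly on $(0,\pi/k)$.
\end{itemize}
\end{thm}

The case treated in \cite{M} is $\omega>0$, $\ov\omega\ge0$, $\Lambda>0$. (The root is called $\Lambda_k^1$ there. The proof uses that it is positive, although the displayed formula gives this label to the negative root.) The proof of Theorem \ref{T:stream} rests on one estimate.

\begin{prop}\label{P:phi}
The function $\phi=\psi/\omega$ satisfies
\begin{equation}\label{phi}
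\phi=\frac{y^2}2-\frac{s^2}4\big(1+y+S_{2k}(y)\cos2kx\big)+r,\qquad \|r\|_{C^2(\ov{\Omega^b_\eta})}=O(s^3),
\end{equation}
where $r$ is harmonic and vanishes on the bed.
\end{prop}

\begin{proof}
The function $h=\frac12s^2(1+y+S_{2k}(y)\cos2kx)$ is harmonic and vanishes on the bed. By \eqref{psi}, $2\phi=y^2-H(\eta)[\eta^2]$, and so $2r=H(\eta)[h(\cdot,\eta)-\eta^2]$. Since $\eta=-s\cos kx+O(s^2)$, both $h(\cdot,\eta)$ and $\eta^2$ equal $s^2\cos^2kx+O(s^3)$ in $C^{2+\alpha}(\s)$. Lemma \ref{L:N}(a) gives the bound.
\end{proof}

In the variable $y=s\tilde y$, the leading part of $\phi/s^2$ is the pendulum energy $\frac12(\tilde y^2-\cos^2kx)$. Its two separatrices $\tilde y=\mp\cos kx$ correspond to the profile and to $\chi$.

\begin{proof}[Proof of Theorem \ref{T:stream}]
\emph{Step 1: vertical lines.} By \eqref{phi}, $\phi_y=y+O(s^2)$ in $C^1$. Thus $\phi_{yy}=1+O(s^2)>0$, and $\phi_y<0$ on the bed. On the profile,
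\[
\phi_y(x,\eta(x))/s=-\cos kx+O(s)\quad\text{in }C^1 .
\]
By Lemma \ref{L:sign} and symmetry, this function vanishes exactly at the endpoints of an interval $J$ as in the statement. It is positive inside $J$ and negative outside. For $x\notin J$ we therefore have $\phi_y<0$ from the bed to the profile. For $x\in J$, $\phi_y(x,\cdot)$ has a unique zero $z(x)$, at which $\phi(x,\cdot)$ takes its minimum
\[
M(x)=\phi(x,z(x)).
\]
We have $z=\eta$ at the endpoints of $J$, and $-1<z<\eta$ between them. Also $z=O(s^2)$, and the implicit function theorem gives $z\in C^1(J)$ with $z'=-\phi_{xy}/\phi_{yy}=O(s^2)$.

\emph{Step 2: the minimum.} Since $M'(x)=\phi_x(x,z(x))$, it follows from \eqref{phi} that
\[
M'/s^2=\tfrac k2\sin2kx+O(s)\quad\text{in }C^1(J).
\]
We know three zeros of $M'$. It vanishes at $\pi/k$ by symmetry, and at the endpoints of $J$ because $\phi_x=-\eta'\phi_y$ on the profile. These points lie near the consecutive zeros $\pi/(2k)$, $\pi/k$, $3\pi/(2k)$ of $\sin2kx$, so by Lemma \ref{L:sign} there are no others. The stagnation points are precisely the points $(x,z(x))$ with $M'(x)=0$, which proves (a). Moreover, $M$ decreases strictly from $0$ to $M_*=M(\pi/k)<0$ on $[\zeta,\pi/k]$, and then increases symmetrically back to $0$.

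\emph{Step 3: level sets.} We follow $\phi$ upwards along a vertical line. If $x\notin J$, it decreases strictly from $1/2$ to $0$. If $x\in J$, it decreases strictly from $1/2$ to $M(x)$, and then increases strictly to $0$. On each monotone piece a value $a$ is taken at most once, at a height which depends continuously on $x$. This determines every set $\{\phi=a\}$.
\begin{itemize}
\item For $0<a\le1/2$ it meets each vertical line once, at a point where $\phi_y<0$. It is a periodic graph.
\item For $a=0$ it consists of the profile and a graph $\chi$ over $J$, with $\chi<z<\eta$ inside $J$ and $\chi=z=\eta$ at the endpoints.
\item For $M_*<a<0$ it consists of two graphs over the interval $\{M\le a\}$, one above $z$ and one below, which meet only over the endpoints of that interval. It is a closed curve around $(\pi/k,z(\pi/k))$ and contains no stagnation point.
\item For $a=M_*$ it is the point $(\pi/k,z(\pi/k))$.
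\end{itemize}
The identity $0=\int_\chi^\eta\phi_y\,dy=\frac12(\eta-\chi)\big(\eta+\chi+O(s^2)\big)$ gives $\chi=-\eta+O(s^2)$. The directions of motion follow from the sign of the horizontal velocity $\omega\phi_y$. This proves (b) and (c).

\emph{Step 4: the upper fluid.} By \eqref{psi} and Lemma \ref{L:N}(a), $\ov\psi_y=\Lambda+\ov\omega y+O(s)$. This has the sign of $\Lambda$ on the profile, and in the whole layer if $\Lambda(\Lambda+\ov\omega)>0$. In that case the streamlines are periodic graphs with slope $-\ov\psi_x/\ov\psi_y$. In the half period $0<x<\pi/k$, the harmonic function $\Lambda\ov\psi_x$ vanishes on the lid and on the sides, and equals $-\eta'\Lambda\ov\psi_y<0$ on the profile. By the maximum principle it is negative inside, which proves (d).
\end{proof}

\begin{remark}
The figure in \cite{M} also displays the zeros of $\psi_y$, which form the graph of $z$, and those of $\psi_x$. The latter can be read off from \eqref{phi} as well. Odd reflection in the bed and interior estimates give $r_{xxy}=O(s^3)$ for $y\le-1/2$, so $r_x$ and $r_{xx}$ are $O(s^3(1+y))$ throughout the layer. Along the curves $y=t+(1+t)\eta(x)$, $-1<t\le0$, we obtain
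\[
\phi_x/(s^2S_{2k}(t))=\tfrac k2\sin2kx+O(s)\quad\text{in $C^1$, uniformly in $t$.}
\]
By Lemma \ref{L:sign}, $\phi_x$ has exactly one zero with $0<x<\pi/k$ on each of them, and changes sign there from positive to negative. These zeros form a curve within $O(s)$ of $x=\pi/(2k)$, which runs from the bed to $(\zeta,\eta(\zeta))$.
\end{remark}

\begin{remark}
In \cite{M} the monotonicity of $M$ is derived from a monotonicity of $z$. That step uses an expansion of $\eta'^2$ in which a factor $1/2$ is missing, and the leading term of the computation cancels when the factor is restored. Step 2 does not need the monotonicity of $z$, and we do not assert it.
\end{remark}

\end{document}
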